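# Capacity law and guaranteed retrieval in multi-functional reservoir computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reservoir computer with a label channel can store several chaotic attractors, but the evidence is numerical, retrieval sometimes fails, and the largest possible number of memories is unknown. Here we determine the worst-case capacity of this machine up to logarithmic factors. For a contracting random reservoir with $N$ nodes, attractor shift $\eta$ and label spacing $\delta\beta$, the capacity is $\min(\eta,N/\delta\beta)$ inside an intermediate parameter window and at most polylogarithmic outside it. With a fixed shift, no polynomially bounded readout gives a capacity above $O(\ln^4N)$. Giving all attractors one large common shift, and fitting a balanced linear readout, raises the capacity to the optimal order $N$. Each memory is then retrieved by a scalar from every initial state in $O(\ln N)$ steps, so switching between memories never fails. This guarantee holds for every leaking rate and does not require a contracting reservoir. The mechanism is saturation, which assigns each label its own group of responsive nodes.

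## I. INTRODUCTION

Reservoir computing (RC) learns a dynamical system by driving a fixed recurrent network with data and fitting a linear readout [1,2]. With its output fed back as input, the trained machine can reproduce both the short-term evolution and the long-term statistics of a chaotic attractor [3]. One machine can also hold several attractors. In the content-addressable approach, a memory is selected by a cue signal or an initial state [4,5], and the competing basins can be finely intermingled [6].

In the location-addressable approach, a memory is selected by a label. Du *et al.* [7] stored four chaotic attractors in 100 nodes by shifting the attractors apart and attaching a scalar to each. From random initial states, three were always retrieved and the fourth in about 89% of the trials. Performance was best at intermediate values of the shift and the label spacing. Independently, Kong, Brewer and Lai [8] stored many attractors, fitted scaling laws between their number and the reservoir size, and designed controls to repair failed switching. Later numerical studies found that minimal reservoirs struggle with selection by label [9], and explored tree-based and context-dependent readouts [10,11].

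Rigorous results are available for random networks approximating a single system [12,13], including networks in which one bias per node is learned [14]. To our knowledge, they do not settle the questions raised by Refs. [7,8]. How many systems can one readout and one scalar address? Can retrieval be made certain? Why must the two parameters be intermediate?

We answer these questions for the architecture of Ref. [7]. We prove that $m$ arbitrary systems can be stored in $O(m)$ nodes, with retrieval from every initial state. We also prove upper bounds that hold for all training methods and match our construction up to logarithms. Assigning different nodes to different tasks is the known idea of context-dependent gating [15], and biases are used to silence nodes in Ref. [14]. Our contribution is to obtain such gating from a single scalar in an unmodified random reservoir, to control the closed loop globally, and to show that the resulting capacity is optimal. The work is analytical and reports no simulations.

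Section II defines the machine and the training rule, and Sec. III states the results. Section IV proves the two theorems by analyzing the mechanism. Section V discusses their scope, and the Appendix contains the auxiliary proofs.

## II. METHOD

The machine is that of Ref. [7],
$$
r(t+1)=(1-\alpha)r(t)+\alpha\tanh[Ar(t)+W_{in}u(t)+\beta W_b],\qquad v(t)=W_{out}\tilde r(t).\tag{1}
$$
Here $r\in[-1,1]^N$, $u,v\in\mathbb R^d$ and $\alpha\in(0,1]$. We have $\tilde r_j=r_j$ for odd $j$ and $\tilde r_j=r_j^2$ for even $j$. The rows $w_j$ of $W_{in}$ and the elements $b_j$ of $W_b$ consist of independent variables uniform on $[-\sigma,\sigma]$, independent of $A$. The columns of $W_{out}$ are denoted $a_j$. We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the Euclidean or operator norm.

An *address* consists of a shift $c\in\{\pm\eta\}^d$ and a label from the grid $\beta_k=\beta_0+(k-1)\delta\beta$. A *target* is any $L$-Lipschitz map $F:\mathbb R^d\to Q=[-\frac12,\frac12]^d$, with $L\ge1$. A map given only on $Q$ is extended by first projecting onto $Q$. Different targets need not be related, and their attractors may overlap.

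In the retrieval phase we close the loop and allow a disturbance $e(t)$, which passes through the same leak as the nodes:
$$
u(t)=v(t)+\zeta(t),\qquad \zeta(t+1)=(1-\alpha)\zeta(t)+e(t).\tag{2}
$$
The usual autonomous machine is the case $\zeta=e=0$. The retrieved trajectory is $x(t)=u(t)-c$. Fix an accuracy $\varepsilon\le1/10$. An address *stores* $F$ if there is a time $T$ such that
$$
|x(t+1)-F(x(t))-e(t)|\le\varepsilon\qquad(t\ge T)\tag{3}
$$
for every $r(0)$, every $|\zeta(0)|\le1/\alpha$ and every sequence with $|e(t)|\le1$.

Fix also an exponent $q\ge1$. A set of addresses is *writable* if every assignment of targets to them is stored by some readout with entries bounded by $N^q$. The *capacity* $m^*(N,\eta,\delta\beta)$ is the largest $m$ with the following property: for some $\beta_0\in[0,N^q]$, with probability at least $1/2$, there are $m$ writable addresses with distinct labels among $\beta_1,\dots,\beta_{2m}$.

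Our scheme uses the same shift $c=\eta\mathbf 1$ for all targets, where $\mathbf 1=(1,\dots,1)$, and the labels in $[\beta_0,2\beta_0]$. The constants $K_0,\mu,H,R,\delta_0$ below are fixed in Sec. IV and do not depend on $m$ or $N$. The readout uses two kinds of odd nodes, and all other weights are zero.

The *anchors* are the odd nodes with $|b_j|\ge\sigma/2$. If there are $n_0$ of them, each receives the weight $a_j=c\,\mathrm{sgn}(b_j)/n_0$. Their role is to output the shift. The *group* of label $k$ is
$$
G_k=\{j\text{ odd}:\ |w_j\cdot c+b_j\beta_k|\le K_0,\ |w_j\cdot\mathbf 1|\ge\mu\}.\tag{4}
$$

To write $F$ at label $k$, put
$$
f(x)=\chi(x)[F(x)-(1-\alpha)x],\qquad \chi(x)=\min\{1,(2-\alpha|x|/2)_+\}.\tag{5}
$$
Drive the reservoir with $\beta_k$ and $u=c+x(t)$, where $|x(t)|\le R$. After a washout of order $\alpha^{-1}\ln N$ steps, let $x(t)$ visit a grid of mesh $\delta_0$ in the cube $|x|\le R$. Choose the weights of $G_k$ to minimize
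$$
\max_t\Big|\sum_{j\in G_k}a_j[r_j(t+1)-(1-\alpha)r_j(t)]-f(x(t))\Big|\tag{6}
$$
subject to
$$
\sum_{j\in G_k}a_j\,\mathrm{sgn}\,b_j=0,\qquad \sum_{j\in G_k}|a_j|\le H,\qquad |a_j|\le \frac H\rho,\qquad\text{where }\rho=\frac N{\sigma\beta_0}.\tag{7}
$$
This is a linear program, and it is always feasible. We call the first constraint *balance*. It makes the group's contribution cancel when another label is applied.

## III. RESULTS

We first state what the scheme achieves. For $\Lambda\ge1$ and $\theta\in(0,1)$, let
$$
P=10+d+L+\Lambda+\sigma+\sigma^{-1}+\alpha^{-1}+\varepsilon^{-1}+\theta^{-1}+e^{L/(\varepsilon\sigma)}.
$$
The notation $P^{O(1)}$ means a power of $P$ whose exponent depends only on $d$.

**Theorem 1 (storage and global retrieval).** *Let $A$ be any matrix with $\|A\|\le\Lambda$ and $\sum_j|A_{jj}|\le\Lambda\sqrt N$. There is a constant $C=P^{O(1)}$ such that the following holds whenever*
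$$
\eta\ge C,\qquad \beta_0\ge C\eta,\qquad \delta\beta\ge C\beta_0/\eta,\qquad N\ge C\beta_0.\tag{8}
$$
*The reservoir weights determine a set of good labels, and each grid label in $[\beta_0,2\beta_0]$ is good with probability at least $1-\theta$. For every assignment of targets to these grid labels, the rule of Sec. II gives a readout with entries bounded by 1. With this readout, every good label stores its target, with $T=O(\alpha^{-1}\ln N)$.*

Take $\delta\beta=C^2$, $\eta=2mC$ and $\beta_0=2mC^2$. By Markov's inequality, at least $m$ of the first $2m$ labels are good with probability at least $1-2\theta$. Thus **any $N\ge2C^3m$ suffices for $m$ arbitrary systems**.

The probability concerns only the construction of the reservoir. Once it is built, retrieval at a good label succeeds from all initial states. Changing the label merely supplies a new initial state, so switching to a good label always succeeds without a cue or a controller.

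Can another readout do better? For the converse we consider the usual random reservoirs in the contracting regime.

**Theorem 2 (limits for all training methods).** *Let $A=gJ/\sqrt N$, where the entries of $J$ are independent, symmetrically distributed and bounded by 1. The gain $g\ge0$ may depend on $J$. Suppose that $g\le g_0$ and $\|A\|\le\Lambda_0<1$ with probability tending to one, for constants $g_0,\Lambda_0$. Fix $d,L,\sigma,\alpha,\varepsilon,q$. For all large $N$ and all $\eta,\delta\beta\le N^q$:*

1. *$m^*\le\min\{N,\ (1+\eta)\ln^4N,\ 1+(N/\delta\beta)\ln^2N\}$;*
2. *$m^*\le\ln^2N$ if $\delta\beta\le\ln^{-2}N$;*
3. *$m^*=0$ if $\eta\ge N\ln^2N$.*

For the Erdős–Rényi matrices of Ref. [7], with fixed link density and spectral radius $\lambda$, the gain converges and $\|A\|\to2\lambda$ [16]. Theorem 1 therefore applies for every $\lambda$. Theorem 2 applies for $\lambda<1/2$, which includes the optimized value $0.39$ used there.

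The two theorems match. Suppose $\delta\beta\ge C^2$ and $\eta\le N/C^2$. Theorem 1 with $\theta=1/8$ and $\beta_0=\min(N,\eta\,\delta\beta)/C$ gives $m^*\ge\lfloor\min(\eta,N/\delta\beta)/(2C)\rfloor$. Writing $\eta=N^{\gamma_1}$ and $\delta\beta=N^{\gamma_2}$, we obtain the capacity law
$$
\boxed{\,m^*=N^{\min(\gamma_1,\,1-\gamma_2)+o(1)}\qquad(0<\gamma_1,\gamma_2<1).\,}\tag{9}
$$
The capacity is at most polylogarithmic if $\gamma_1\le0$, $\gamma_1>1$, $\gamma_2<0$ or $\gamma_2\ge1$. Each parameter thus fails at both extremes. The maximum, $m^*=\Theta(N)$, is reached with $\eta$ proportional to $N$ and $\delta\beta$ constant.

What if the only data are time series on the attractors? Tile $\mathbb R^d$ with cubic cells of side $2\nu$, so that $Q$ is a union of cells. For a finite record in $Q$, closed cyclically, let $\pi_{ij}$ be the frequency of a step from cell $i$ to cell $j$. Let $\hat\pi_{ij}(t)$ be the same frequency for the retrieved trajectory up to time $t$. Set
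$$
D_2(t)=\sum_{i,j}|\pi_{ij}-\hat\pi_{ij}(t)|.
$$
The deviation value of Ref. [7] compares projected one-cell histograms, so on the same grid it is at most $D_2$.

**Corollary (retrieval from time series).** *For every $D_c\in(0,1)$ there are $L$ and $1/\varepsilon$, polynomial in $1/\nu$ and $1/D_c$, with the following property. From any record one can construct a target $F$ such that any address storing $F$, run with independent $e(t)$ uniform on $[-\nu,\nu]^d$, satisfies $\limsup_t D_2(t)\le D_c$ almost surely from every initial state.*

Hence $O(m)$ nodes retrieve any $m$ recorded attractors with success probability one, with no hyperbolicity or mixing assumption. The added noise is the size of one histogram cell. Some noise is unavoidable in a statement about all initial states, because the noiseless loop has a fixed point by Brouwer's theorem. The proof is in Appendix D.

## IV. MECHANISM ANALYSIS

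Why does a common shift help? Node $j$ responds to the input only when its static drive $w_j\cdot c+b_j\beta$ is near zero. A large shift spreads these zeros along the label axis, so different labels release different nodes from saturation. We now turn this observation into a proof of Theorem 1.

*Choice of constants.* We start from a representation of the target, proved in Appendix A.

**Lemma 1.** *There are $K,H_0=P^{O(1)}$ such that every $f$ of Eq. (5) admits a function $\Phi:[-\sigma,\sigma]^d\times[-K,K]\to\mathbb R^d$ with $|\Phi|\le H_0$, with $\int\Phi(w,h)\,dh=0$ for every $w$, and with*
$$
\Big|\alpha\iint\Phi(w,h)\tanh(w\cdot x+h)\,dh\,dw-f(x)\Big|\le\frac{\varepsilon}{20}\quad\text{for all }x\in\mathbb R^d.
$$

Define
$$
\mu=\frac{\varepsilon}{160KH_0(2\sigma)^{d-1}},\qquad K_0=K+\frac{16\Lambda}\theta,\qquad H=1+64K(2\sigma)^dH_0,
$$
$$
R=\frac{8(H+2)}\alpha,\qquad \kappa=\frac{\varepsilon}{100H\Lambda(1+R)}.
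$$
Choose $\delta_0\le\min(1,\sigma,\mu/d)$ so that $H(dR+1)\delta_0$ and $(\sigma dH+5L)\delta_0$ are at most $\varepsilon/10$. All these constants and their inverses can be bounded by $P^{O(1)}$.

Next let $K_1$ be a sufficiently high power of $P$, and put $\Delta=\mu\eta\,\delta\beta/(8\beta_0)$. Finally take $C$ to be a power of $P$ so high that Eq. (8) implies
$$
\Delta,\ \rho,\ \eta,\ \beta_0/\eta\ \ge K_1^4.\tag{10}
$$
Below, $\lesssim$ hides a factor $P^{O(1)}$ that is independent of $K_1$ and $C$.

*Separation of the groups.* For $j\in G_l$, Eq. (4) gives $|b_j|\beta_l\ge\mu\eta-K_0\ge\mu\eta/2$. Hence $|b_j|\delta\beta\ge2\Delta$ and $\mathrm{sgn}\,b_j=-\mathrm{sgn}(w_j\cdot\mathbf 1)$. Fix the applied label $\beta_k$ and write $z_j=w_j\cdot c+b_j\beta_k$. Then
$$
|z_j|\ge\Delta|k-l|,\qquad \mathrm{sgn}\,z_j=\mathrm{sgn}(k-l)\,\mathrm{sgn}\,b_j\qquad(j\in G_l,\ l\ne k).\tag{11}
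$$
Anchors satisfy $|z_j|\ge\sigma\beta_0/2-\sigma d\eta\ge\sigma\beta_0/4$ and $\mathrm{sgn}\,z_j=\mathrm{sgn}\,b_j$. In particular, the groups and the set of anchors are disjoint.

Call $S=\{j:|z_j|\le K_1\}$ the active set. Define the background pattern $s$ by $s_j=0$ on $S$ and $s_j=\mathrm{sgn}\,z_j$ elsewhere. Balance and Eq. (11) give the exact identity
$$
\sum_{j\notin G_k}a_js_j=c.\tag{12}
$$

*Good labels.* Put
$$
h_j=z_j+(As)_j,\qquad U=\{j\notin S:|(As)_j|>|z_j|/4\},\qquad M=\max_{|y|\le1}\sum_{j\in S}\Big|\sum_{i\in S}A_{ji}y_i\Big|.
$$
Thus $h_j$ is the effective bias of node $j$, $U$ is a set of exceptional nodes, and $M$ measures the coupling within $S$. Divide the domain of $\Phi$ by a product grid into boxes with sides in $[\delta_0/2,\delta_0]$. Keep the boxes on which $|w\cdot\mathbf 1|\ge\mu$ throughout.

**Lemma 2.** *With probability at least $1-\theta$,*
$$
n_0\ge\frac N8,\quad |S|\lesssim\rho K_1,\quad \sum_{j\notin S}z_j^{-2}\lesssim\frac\rho{K_1},\quad |U|\lesssim\frac\rho{K_1},\quad M\lesssim\frac\rho{\sqrt{K_1}},\tag{13}
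$$
*and each kept box $\mathcal B$ contains at least $\rho\,\mathrm{vol}(\mathcal B)/[64(2\sigma)^d]$ of the points $(w_j,h_j)$, $j\in G_k$.*

The proof is in Appendix B. We call the label good when these conclusions hold. They involve neither the targets nor the readout. From now on $\beta_k$ is good. The anchor weights are then at most $8\eta/N\le H/\rho$, so all weights are at most $H/\rho\le1$. (If $n_0<N/8$, no label is good, and we set $W_{out}=0$.)

*Reduction of the dynamics.* Let $y=r-s$, $Y=\|y_{S^c}\|/\sqrt\rho$ and $X=1+2\sigma d|x|$. Since $|y_j|\le1$ on $S$, we have $\|y\|\lesssim\sqrt\rho\,(\sqrt{K_1}+Y)$. The activation of node $j$ in Eq. (1) is
$$
\phi_j=\tanh[h_j+w_j\cdot x+(Ay)_j].
$$
For $j\notin S\cup U$,
$$
|\phi_j-s_j|\le2e^{-(|z_j|-2\sigma d|x|)_+}+\frac{8|(Ay)_j|}{|z_j|}\le\frac{2X+8|(Ay)_j|}{|z_j|}.\tag{14}
$$
The first inequality is trivial if $|(Ay)_j|\ge|z_j|/4$. Otherwise, $s_j$ times the argument of $\tanh$ is at least $|z_j|/2-\sigma d|x|$, and we use $1-\tanh t\le2e^{-2t_+}$. The second inequality follows from $e^{-t}\le1/(1+t)$ for $t\ge0$.

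Equations (13) and (14) give
$$
\frac{\|(\phi-s)_{S^c}\|}{\sqrt\rho}\le\frac1{\sqrt\rho}\Big[2\sqrt{|U|}+2X\Big(\sum_{j\notin S}z_j^{-2}\Big)^{1/2}+\frac{8\Lambda\|y\|}{K_1}\Big]\lesssim\frac{X+Y}{\sqrt{K_1}}.\tag{15}
$$

Only odd nodes are read out. Equations (1), (2) and (12) therefore yield exactly
$$
x(t+1)=(1-\alpha)x(t)+\alpha\Psi(x(t))+\alpha E(t)+e(t),\tag{16}
$$
where $\Psi(x)=\sum_{j\in G_k}a_j\tanh(w_j\cdot x+h_j)$ satisfies $|\Psi|\le H$, and
$$
E=\sum_{j\in G_k}a_j[\phi_j-\tanh(w_j\cdot x+h_j)]+\sum_{j\notin G_k}a_j(\phi_j-s_j).
$$
By Eq. (7), every group satisfies $\sum|a_j|^2\le H^2/\rho$. We bound the four contributions to $E$.

- For the selected group, split $y$ between $S$ and $S^c$. The contribution is at most $HM/\rho+H\Lambda Y$, and $HM/\rho\lesssim K_1^{-1/2}$.
- The nodes of $U$ contribute at most $2H|U|/\rho\lesssim1/K_1$.
- For the remaining nodes of other groups, use Eq. (11), the first bound in Eq. (14), and $\sum_{n\ge1}e^{-(n\Delta-2\sigma d|x|)_+}\le X/\Delta$. By the Cauchy–Schwarz inequality, their total is at most
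$$
\frac{4HX}\Delta+8\Lambda\|y\|\Big(\frac{2H^2}{\rho\Delta^2}\sum_{n\ge1}n^{-2}\Big)^{1/2}\lesssim\frac{X+\sqrt{K_1}+Y}\Delta .
$$
- The remaining anchors contribute at most
$$
\frac{4\eta}{\sigma\beta_0}\Big(2X+\frac{8\Lambda\|y\|}{\sqrt{n_0}}\Big)\lesssim\frac\eta{\beta_0}\big(X+\sqrt{K_1}+Y\big).
$$

The third bound does not depend on the number of stored systems, which is why the capacity is linear. Now use Eq. (10), Eq. (15) and $y(t+1)=(1-\alpha)y(t)+\alpha(\phi-s)$. For $K_1$ a high enough power of $P$,
$$
|E|\le2H\Lambda Y+\kappa(1+|x|),\qquad Y(t+1)\le\Big(1-\frac\alpha2\Big)Y(t)+\alpha\kappa(1+|x(t)|).\tag{17}
$$
These bounds hold for all states, all inputs and all weights obeying Eq. (7). The first also holds for the selected group's contribution alone.

*Global attraction.* Let $V=|x|+8H\Lambda Y$. Since $9H\Lambda\kappa\le1/2$, Eqs. (16) and (17) imply
$$
V(t+1)\le(1-\alpha/4)V(t)+H+2.
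$$
Initially $|x|\le3N$ and $Y\le2\sqrt N$. After $O(\alpha^{-1}\ln N)$ steps, therefore, $|x|\le R$ holds permanently.

Whenever $|x|\le R$ persists, in open or closed loop, Eq. (17) gives $Y\le3\kappa(1+R)$ after another $O(\alpha^{-1}\ln N)$ steps. From then on,
$$
|E|\le\varepsilon/10.\tag{18}
$$

*Accuracy of the training.* We construct comparison weights by sharing $\int_{\mathcal B}\Phi$ equally among the nodes of $G_k$ in each kept box $\mathcal B$. By Lemma 2, these weights obey both inequalities in Eq. (7). They are also balanced. Indeed, $\mathrm{sgn}\,b_j$ is constant over the boxes with a given $w$ projection, and the integrals of $\Phi$ over those boxes sum to zero.

The discarded boxes lie in $|w\cdot\mathbf 1|\le2\mu$ and contribute at most $\varepsilon/20$ to the integral in Lemma 1. For $|x|\le R$, replacing each kept box by its nodes costs at most $H(dR+1)\delta_0\le\varepsilon/10$. The comparison weights thus satisfy $|\alpha\Psi-f|\le\varepsilon/5$ on $|x|\le R$.

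By Eq. (18), the minimum of Eq. (6) is at most $3\varepsilon/10$. Applying Eq. (18) again, the trained weights satisfy $|\alpha\Psi-f|\le4\varepsilon/10$ on the grid. The function $\alpha\Psi-f$ is $(\sigma dH+5L)$-Lipschitz, so $|\alpha\Psi-f|\le\varepsilon/2$ for all $|x|\le R$.

Equation (16) now becomes
$$
x(t+1)=\chi F(x)+(1-\chi)(1-\alpha)x+e(t),\qquad x=x(t),
$$
up to an error of at most $0.6\varepsilon$. Hence $|x(t+1)|\le(1-\alpha)|x(t)|+1.6$. After a further $O(\alpha^{-1}\ln N)$ steps, $|x|\le2/\alpha$ holds permanently. There $\chi=1$, which gives Eq. (3) and proves Theorem 1. ∎

Why do extreme parameters fail? Large values saturate all the nodes, while small values leave too few linearly independent responses to the label. We prove Theorem 2 by making both effects quantitative, on the event $\|A\|\le\Lambda_0$.

*A necessary condition for storage.* Under a constant input $c+x_0$, the reservoir converges to the unique solution $r^*$ of
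$$
r=\tanh[Ar+W_{in}(c+x_0)+\beta W_b].
$$
By contraction, any vector that solves this equation with residual $O(N^{-q-2})$ lies within $O(N^{-q-2})$ of $r^*$. An error of this size changes any admissible output by $o(1)$.

Suppose the address stores $F$, and let $|x_0|\le1/4$. The vector $x(t+1)-e(t)$ does not depend on $e(t)$, and for $t\ge T$ it lies within $\varepsilon$ of $Q$. We can therefore choose $|e(t)|\le1$ to hold $x$ at $x_0$. Then $r\to r^*$ and $e\to\alpha(c+x_0-W_{out}\tilde r^*)$. Equation (3) gives
$$
|\alpha(W_{out}\tilde r^*-c)-F(x_0)+(1-\alpha)x_0|\le\varepsilon.\tag{19}
$$

*Large parameters.* Let $K_2=(q+5)\ln N$, and now put $s_j=\mathrm{sgn}\,z_j$ for all $j$. The density of $z_j$ is at most $1/[2\sigma\max(\eta,\beta)]$, and the signs $s_j$ are independent and symmetric. By a union bound and Hoeffding's inequality, we have $|z_j|\ge K_2$ and $|(As)_j|\le\ln N$ for all $j$ and all shifts, except with probability
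$$
O\big(N\ln N/\max(\eta,\beta)\big)+o(1).\tag{20}
$$
When these bounds hold, $r^*$ is within $O(N^{-q-2})$ of $s$ for every $|x_0|\le1/4$, so the output is constant up to $o(1)$.

For the target equal to $-x$ on $Q$, however, Eq. (19) requires $\alpha W_{out}\tilde r^*$ to vary by at least $1/4-2\varepsilon>0$. Such a label therefore belongs to no writable set.

If $\eta\ge N\ln^2N$, the probability (20) is $o(1)$ for every label, and Markov's inequality proves part 3. If $m\ge2$ and $m\,\delta\beta\ge N\ln^2N$, it is $o(1)$ for every label $\beta\ge m\,\delta\beta/2$. Any $m$ distinct grid labels include at least $m/3$ of these. Markov's inequality then gives the last bound in part 1.

*Small parameters.* Take $x_0=0$, and suppose that the vectors $\tilde r_i^*$ of $n+1$ addresses lie within $O(N^{-q-2})$ of an $n$-dimensional subspace. Then there are numbers $t_i$ with $\sum|t_i|=1$ and $\|\sum t_i\tilde r_i^*\|=O(N^{-q-2})$.

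Choose targets whose first components at the origin are $\pm\frac12\mathrm{sgn}\,t_i$. Take the common sign to agree with the first component of $\sum t_ic_i$. Multiplying the first component of Eq. (19) by $t_i$ and summing gives $1/2\le\varepsilon+o(1)$, which is impossible. These addresses are therefore not writable.

Taking $n=N$ proves $m^*\le N$, so all relevant labels lie in $[0,3N^{q+1}]$. The following lemma, proved in Appendix C, supplies much smaller subspaces.

**Lemma 3.** *The range $[0,3N^{q+1}]$ is covered by $O((\eta+\ln N)\ln^{3/2}N)$ consecutive intervals, each of length at least a constant times $\ln^{-1/2}N$, such that the following holds with probability $1-o(1)$. For each shift and each interval, the vectors $\tilde r^*(\beta)$ at $x_0=0$ lie within $O(N^{-q-2})$ of a subspace of dimension $O(\ln N)$.*

A writable set thus has $O(\ln N)$ addresses per interval. It follows that $m=O((\eta+\ln N)\ln^{5/2}N)$, which completes part 1.

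Finally, $2m$ consecutive labels meet only $O(1+m\,\delta\beta\sqrt{\ln N})$ intervals. For $\delta\beta\le\ln^{-2}N$, this gives $m\le O(\ln N)+o(m)$, which proves part 2. ∎

## V. DISCUSSIONS AND CONCLUSION

How do these results relate to the earlier picture? Reference [7] associates each attractor with a distinct functional network, and attributes the decline at large parameters to oversimplified reservoir dynamics. The groups $G_k$ and the saturation bound are rigorous counterparts of those observations. Separation between the attractors, on the other hand, turns out to be unnecessary. Our memories all occupy the same cube, and the shift serves only to spread the node thresholds. Because the groups are disjoint, one memory can also be rewritten without retraining any other.

Does the linear law cover many distinct systems? There are $\exp[\Omega((L/\varepsilon)^d)]$ targets that differ pairwise by more than $2\varepsilon$ [17]. With the input scale $\sigma=L/\varepsilon$, the constant $C$ is only polynomial in $L/\varepsilon$. Refining the accuracy enough to accommodate $m$ pairwise distinguishable targets therefore costs only a power of $\ln m$.

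The results have three limitations. First, the constants are large, so we make no claim about performance or optimal parameter values at $N=100$. Second, Theorem 1 uses a constrained minimax fit on a grid of inputs, and we have not proved it for ordinary ridge regression. Third, Theorem 2 concerns robust storage of arbitrary targets, with shifts in $\{\pm\eta\}^d$ and a contracting reservoir. It does not exclude storing favorable collections at small shifts, as observed in Refs. [7,8].

In summary, a random reservoir with one scalar label can store a number of unrelated dynamical systems proportional to its size and retrieve each from every initial state. In the contracting regime this order is optimal, and Eq. (9) gives the dependence of the capacity on both distinguishing parameters.

## APPENDIX: AUXILIARY PROOFS

### A. Proof of Lemma 1

We adapt the Fourier representation of three-layer networks [18]. Uniform approximation on all of $\mathbb R^d$ is known qualitatively [19]. Here we also need bounded input weights, balance and explicit bounds.

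The function $f$ is $5L$-Lipschitz, bounded by $5/\alpha$, and supported in $|x|\le4/\alpha$. Convolve it with a fixed even, band-limited Schwartz kernel of unit integral, scaled so that its Fourier transform is supported in $[-\omega\sigma,\omega\sigma]^d$. Take $\omega=\max\{1,C_dL/(\varepsilon\sigma)\}$ with $C_d$ large enough. The result $f_\omega$ satisfies $|f_\omega-f|\le\varepsilon/40$ and
$$
f_\omega(x)=\int_{[-\sigma,\sigma]^d}\Xi(w)e^{i\omega w\cdot x}dw,\qquad|\Xi|\le P^{O(1)}.
$$

Put $\tau=\pi/(2\omega)<2$ and $B(t)=\tanh(t+\tau)-\tanh(t-\tau)$. This is the convolution of $\mathrm{sech}^2$ with the indicator of $[-\tau,\tau]$. Hence
$$
B_\omega:=\int B(t)e^{-i\omega t}dt=\frac{2\pi}{\sinh(\pi\omega/2)},\qquad B_\omega^{-1}\le P^{O(1)}.
$$
With $K'=K-2\ge4$ and $\Theta(h)=(1-|h|/K')_+$, define
$$
\Phi_0(w,h)=\frac{\Theta(h)\,\mathrm{Re}[\Xi(w)e^{-i\omega h}]}{\alpha B_\omega},\qquad \Phi(w,h)=\Phi_0(w,h-\tau)-\Phi_0(w,h+\tau).
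$$
The support, boundedness and zero-integral conditions are immediate. Since $\Theta$ is even and $1/K'$-Lipschitz, we have, uniformly in $t$,
$$
\alpha\int\Phi\tanh(t+h)\,dh=\alpha\int\Phi_0B(t+h)\,dh=\Theta(t)\,\mathrm{Re}[\Xi e^{i\omega t}]+O(P^{O(1)}/K').
$$

Now $\Theta(t)=\mathbb E\,e^{itZ/K'}$, where $Z$ has density $(1-\cos z)/(\pi z^2)$. Setting $t=w\cdot x$ and integrating the main term over $w$ gives
$$
\mathbb E\,f_\omega\big((1+Z/(\omega K'))x\big).
$$
Replacing $f_\omega$ by $f$ costs at most $\varepsilon/40$. The event $|Z|>\sqrt{K'}$ has probability at most $4/(\pi\sqrt{K'})$. Outside this event, the dilation changes $f(x)$ by at most $40L/(\alpha\sqrt{K'})$, because both values vanish for $|x|>8/\alpha$. A sufficiently high power $K=P^{O(1)}$ makes the total error at most $\varepsilon/20$. ∎

### B. Proof of Lemma 2

Given $w_j$, the variable $z_j$ is uniform on an interval of length $2\sigma\beta_k$ that contains $[-K_1,K_1]$. Nodes therefore enter $S$ independently with probability $p=K_1/(\sigma\beta_k)$, and $\rho K_1/2\le Np\le\rho K_1$. The same density gives $\mathbb E\sum_{j\notin S}z_j^{-2}\le\rho/K_1$.

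Conditionally on all the $|z_i|$, their signs are independent and symmetric. The conditional second moment of $(As)_j$ is thus at most $\Lambda^2$, and Chebyshev's inequality gives $\mathbb E|U|\le16\Lambda^2\rho/K_1$.

For $M$ we follow the decoupling argument of Rudelson and Vershynin [20]. Let $I$ be a uniformly random subset of the nodes. The off-diagonal part of the submatrix on $S$ equals four times the average over $I$ of the block with rows $S\cap I$ and columns $S'=S\setminus I$.

Fix $I$ and $S'$. Let $y$ range over vectors supported on $S'$ with $|y|\le1$, and let $\epsilon_j$ be independent random signs. We subtract the mean and symmetrize. We then remove the absolute values by the contraction principle [21], which states that applying a 1-Lipschitz function to each term does not increase the expected supremum of a Rademacher sum. This gives
$$
\begin{aligned}
\mathbb E\max_y\sum_{j\in S\cap I}|(Ay)_j|&\le p\Lambda\sqrt{N|S'|}+2\,\mathbb E\sum_{i\in S'}\Big|\sum_{j\in S\cap I}\epsilon_jA_{ji}\Big|\\
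&\le p\Lambda\sqrt{N|S'|}+2\Lambda\sqrt p\,|S'|.
\end{aligned}
$$
Averaging and adding the diagonal,
$$
\mathbb EM\le12\Lambda Np^{3/2}+\Lambda p\sqrt N\le13\Lambda Np^{3/2}\lesssim\rho/\sqrt{K_1},
$$
where the last step uses Eq. (10). By Markov's inequality with factor $8/\theta$, the four upper bounds in Eq. (13) fail with total probability at most $\theta/2$.

By Chebyshev's inequality, except with probability $O(1/\rho)$, we have $n_0\ge N/8$ and $S$ contains at least $\rho K_1/8$ odd nodes. The expected number of $j\in S$ with $|(As)_j|>K_0-K$ is at most $\rho K_1\theta^2/256$. Except with a further probability $\theta/16$, at least $\rho K_1/16$ odd nodes of $S$ therefore satisfy $|(As)_j|\le K_0-K$. Call them candidates.

Condition on $S$ and on the input and label weights outside $S$. This fixes $As$ and the candidates. The pairs $(w_j,z_j)$, $j\in S$, remain independent and uniform on $[-\sigma,\sigma]^d\times[-K_1,K_1]$. A candidate has $(w_j,h_j)$ in a kept box $\mathcal B$ with probability $\mathrm{vol}(\mathcal B)/[2K_1(2\sigma)^d]$, and it then belongs to $G_k$.

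The count in each box is thus binomial, with mean at least twice the required number. Chebyshev's inequality and a union bound over the boxes give a failure probability $\lesssim1/\rho$. The total failure probability is below $\theta$. ∎

### C. Proof of Lemma 3

Let $\xi=\xi_0/\sqrt{\ln N}$ for a small constant $\xi_0$, and let $K_3=\sigma d\eta+K_2$. Starting from zero, use consecutive intervals $[\beta_*,\beta_*+\ell/2]$ with
$$
\ell=\xi\max(1/\sigma,\ \beta_*/K_3).
$$
Their number is $O(K_3\xi^{-1}\ln N)$, as claimed.

Fix an interval and a shift. Call node $j$ *frozen* if $|b_j|\ell>\xi$. Then $|b_j|\beta_*>K_3$, so throughout the interval $z_j$ has the sign of $b_j$ and $|z_j|\ge K_2$.

Choose $y_0\in(0,\pi/4)$ with $\Lambda_0/\cos^2y_0<1$. Let $\mathcal T$ be the projection onto the strip $|\mathrm{Im}\,z|\le y_0$ followed by $\tanh$. It is bounded by 1 and has Lipschitz constant at most $1/\cos^2y_0$. For complex $\beta$ with $|\beta-\beta_*|\le\ell$, define $r(\beta)$ by
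$$
r_j=\mathrm{sgn}\,b_j\ \ (j\text{ frozen}),\qquad r_j=\mathcal T[(Ar)_j+w_j\cdot c+b_j\beta]\ \ (\text{otherwise}).\tag{A1}
$$
By contraction, the solution is unique and $\|r(\beta)-r(\beta_*)\|=O(\xi\sqrt N)$. Since $r(\beta_*)$ is real, $\|\mathrm{Im}\,r\|=O(\xi\sqrt N)$.

We need a coordinatewise bound, which we obtain by a leave-one-out argument. Condition on $W_{in}$, $W_b$ and all rows of $J$ except row $j$. Replace the $j$th equation of (A1) by $r_j=r^\circ$, with $r^\circ$ in the complex unit disc. Treat $g$ as a free parameter, ranging over the values at most $g_0$ for which the matrix without row $j$ has norm at most $\Lambda_0$.

The resulting solution is independent of row $j$. It is $O(N)$-Lipschitz in the parameters $r^\circ$, $g$ and $(\beta-\beta_*)/\ell$. Apply Hoeffding's inequality on an $N^{-3}$-net of these parameters, and take a union bound over nodes, shifts and intervals. There are $N^{O(1)}$ events in total. With probability $1-o(1)$, for all parameter values,
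$$
\Big|\sum_iJ_{ji}\,\mathrm{Im}\,r_i\Big|\le O(\sqrt{\ln N})\,\|\mathrm{Im}\,r\|+1,
$$
and the same holds for the real parts. Taking the actual gain and $r^\circ=r_j(\beta)$ recovers the solution of (A1). Hence, for every $j$,
$$
|\mathrm{Re}(Ar)_j|=O(\sqrt{\ln N}),\qquad|\mathrm{Im}(Ar)_j|=O(\xi_0)+o(1).\tag{A2}
$$

For small $\xi_0$, every argument of $\mathcal T$ in (A1) lies strictly inside the strip, where $\mathcal T=\tanh$. The Jacobian of the fixed-point equation is invertible by contraction. The implicit function theorem shows that $r(\beta)$, and hence $\tilde r(\beta)$, is holomorphic in the open disc.

We have $\|\tilde r\|\le\sqrt N$ there. By Cauchy's estimates, on the interval $\tilde r(\beta)$ lies within $2^{1-n}\sqrt N$ of the span of its first $n$ Taylor coefficients, which are real. Some $n=O(\ln N)$ makes this distance at most $N^{-q-2}$.

Finally, for real $\beta$ in the interval, (A2) and $|z_j|\ge K_2$ show that the frozen coordinates satisfy the true fixed-point equation with total residual $O(N^{-q-2})$. The other coordinates satisfy it exactly. Thus $\|\tilde r-\tilde r^*\|=O(N^{-q-2})$. ∎

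### D. Proof of the Corollary

We encode the Ulam transition matrix [22] of the record in a Lipschitz map. Let $Q$ contain $n_c$ cells, let $\pi_i$ be the common marginal of $\pi_{ij}$, and put $\gamma=D_c/4$. Define
$$
p_{ij}=(1-\gamma)\pi_{ij}/\pi_i+\gamma\pi_j\quad\text{if }\pi_i>0,
$$
and $p_{ij}=\pi_j$ for every other cell $i$ of $\mathbb R^d$. This matrix fixes $\pi$ and contracts $\ell^1$ distances between probability vectors by the factor $1-\gamma$.

Cut each cell $i$ into parallel slabs with volume fractions $p_{ij}$. Let $F_0$ send slab $(i,j)$ to the center of cell $j$, and let $F$ be the average of $F_0$ over cubes of half-width $\varepsilon$. Then $F$ is a target with $L=d/(2\varepsilon)$. It equals $F_0$ outside the $\varepsilon$-neighborhood $\mathcal Z$ of the slab faces. In any cube of side $2\nu$, the set $\mathcal Z$ occupies a fraction at most
$$
\delta_1=2^d(n_c+d)\varepsilon/\nu.
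$$

For $t\ge T$, conditionally on the past, $x(t+1)$ is uniform on a cube of side $2\nu$ centered within $\varepsilon$ of $F(x(t))$. Now condition on the past up to time $t-2\ge T$. Each of the following steps fails with probability at most $\delta_1$:

1. The point $x(t-1)$ avoids $\mathcal Z$.
2. Under a maximal coupling, $x(t)$ equals a uniform point of the cell centered at $F_0(x(t-1))$.
3. This uniform point avoids $\mathcal Z$.
4. The point $x(t+1)$ lands in the cell prescribed by the slab containing $x(t)$.

The conditional law of the pair of cells at times $t$ and $t+1$ is therefore within $8\delta_1$, in $\ell^1$, of a law $\varpi_ip_{ij}$ for some probability vector $\varpi$. Apply the martingale strong law to each residue class of $t$ modulo 3. Almost surely, every limit point of $\hat\pi_{ij}(t)$ is also within $8\delta_1$ of such a law.

The two marginals of a limit point agree, so $\|\varpi-\varpi p\|_1\le16\delta_1$. Contraction then gives $\|\varpi-\pi\|_1\le16\delta_1/\gamma$. Consequently,
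$$
\limsup_tD_2(t)\le8\delta_1+16\delta_1/\gamma+2\gamma.
$$
Choosing $\varepsilon$ so that $\delta_1=D_c^2/192$ makes the right side at most $D_c$. ∎
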